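\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\tn}{\tau_n}
\newcommand{\tno}{\tau_n^-}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LS}{\mathcal{LS}_n}
\newcommand{\RS}{\mathcal{RS}_n}
\newcommand{\mla}{\operatorname{mod}\La}
\newcommand{\Ext}{\operatorname{Ext}_{\La}}
\newcommand{\Hom}{\operatorname{Hom}_{\La}}
\newcommand{\Corth}{\cC^{\perp_n}}
\newcommand{\orthC}{{}^{\perp_n}\cC}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem 1}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

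\begin{document}

\title[A short proof of Vaso's characterization]{A short proof of Vaso's
characterization of $n$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaso characterized the $n$-cluster tilting subcategories of a
representation-directed algebra by means of the $n$-Auslander-Reiten
translations. We give a short proof of his theorem that assumes only classical
Auslander-Reiten theory. The proof also shows that a one-sided part of his
conditions is already sufficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Iyama's higher-dimensional Auslander-Reiten theory \cite{Iya1,Iya2} takes place
in an \emph{$n$-cluster tilting subcategory} of the module category of a
finite-dimensional algebra. In such a subcategory the
\emph{$n$-Auslander-Reiten translations} $\tn$ and $\tno$ take over the role
that $\tau$ and $\tau^-$ have in the classical theory \cite{ARS}.

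To verify from the definition that a subcategory is $n$-cluster tilting, one has
to control its extension groups with every module. For representation-directed
algebras, Vaso replaced this by a test that involves only the syzygies,
cosyzygies and translates of modules in the subcategory. He applied the test to
Nakayama algebras in \cite{Vas1}, and it is used again in \cite{Vas2,HKV}. Our
purpose is to give a simpler proof of it.

\begin{thmintro}[Vaso \cite{Vas1}]
Let $\La$ be representation-directed and let $\cC\subseteq\mla$ be a full
subcategory closed under direct sums and summands. Write $\cC_P$ for the set of
isomorphism classes of nonprojective indecomposables in $\cC$, and $\cC_I$ for
that of the noninjective ones. For $\cC$ to be $n$-cluster tilting, the
following conditions are necessary and sufficient:
\begin{itemize}
\item[(1)] $\La\in\cC$,
\item[(2)] $\tn\colon\cC_P\to\cC_I$ and $\tno\colon\cC_I\to\cC_P$ are well
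defined and inverse to each other,
\item[(3)] if $M\in\cC_P$ and $0<i<n$, then $\om^iM$ is indecomposable,
\item[(4)] if $N\in\cC_I$ and $0<i<n$, then $\om^{-i}N$ is indecomposable.
\end{itemize}
\end{thmintro}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(a)] In Section \ref{sec:proof} we prove the longer form of the theorem
given in \cite[Section 3.2]{Vas1}, with one more equivalent condition added. It
shows that (4) can be omitted, and that of (2) one only needs every $N\in\cC_I$
to be of the form $\tn M$ with $M\in\cC_P$.
\item[(b)] Necessity holds over any finite-dimensional algebra, but sufficiency
does not. If $\La$ is self-injective and not semisimple, then $\add\La$
satisfies (1)--(4) and is not $n$-cluster tilting.
\end{itemize}
\end{remark}

The only earlier proof known to us is the original one. It compares the
$\operatorname{Ext}$-supports of $N$ and $\tno N$ by an induction on $n$
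\cite[Lemmas 3.4--3.6, Proposition 3.7]{Vas1}, and shows that they agree by
constructing an infinite descending sequence of modules. It then proves
maximality by a case distinction along $\tn$-orbits, and rigidity last. We
prove rigidity first, by looking at a single maximal counterexample. Iyama's
higher Auslander-Reiten duality then applies to every module of $\cC$, and
sufficiency reduces to the cycle of inclusions
\[
\cC\subseteq\Corth\subseteq\orthC\subseteq\cC,
\]
each of which takes a few lines.

The two auxiliary results we use are not new. Lemma \ref{lem:order} is a form of
the inequalities used by Vaso in \cite[Lemma 3.4]{Vas1} and in his descent
argument. Proposition \ref{prop:duality} is due to Iyama
\cite[Theorems 1.4.1 and 1.5]{Iya1}, see also \cite[Section 3]{IS}. Its part (i)
is essentially \cite[Proposition 3.1]{Vas1}, where a different proof, suggested
by Oppermann, is given. We prove both results in full. The comparison of $\Corth$
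with $\orthC$, and the idea of following $\tn$ down to a projective module, are
also taken from \cite{Vas1}. What is new here is the direct proof of rigidity,
the shortening of the whole argument that it allows, and the one-sided criterion.

\section{Preliminaries}

We fix a field $K$, a finite-dimensional $K$-algebra $\La$ and an integer
$n\geq1$. Modules are finitely generated right $\La$-modules, and
$D=\operatorname{Hom}_K(-,K)$. Subcategories of $\mla$ are full and closed under
isomorphisms, finite direct sums and summands. The syzygy $\om X$ and the
cosyzygy $\om^-X$ are formed with projective covers and injective hulls, and
\[
\tn=\tau\om^{n-1},\qquad \tno=\tau^-\om^{-(n-1)}.
\]

We need two classical facts, for which we refer to \cite{ARS} or \cite{ASS}.
First, the Nakayama functor $\nu=D\Hom(-,\La)$ is an equivalence from the
projective to the injective modules, and there is a natural isomorphism
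\begin{equation}\label{eq:nu}
\Hom(X,\nu P)\cong D\Hom(P,X)
\end{equation}
for $P$ projective. If $P_1\to P_0$ is a minimal projective presentation of $X$,
then $\tau X=\ker(\nu P_1\to\nu P_0)$. Second, if $X$ is indecomposable and
nonprojective, then $\tau X$ is indecomposable and noninjective,
$\tau^-\tau X\cong X$, and there is an almost split sequence
$0\to\tau X\to E\to X\to0$.

\begin{definition}
We write $X\perp Y$ if $\Ext^i(X,Y)=0$ for all $0<i<n$, and we use the same
symbol when one of the arguments is a subcategory. The left and right
\emph{supports} of $X$, in the sense of \cite{Vas1}, are
\[
\LS(X)=\{Y\mid X\not\perp Y\},\qquad \RS(X)=\{Y\mid Y\not\perp X\}.
\]
\end{definition}

\begin{definition}[Iyama \cite{Iya1,Iya2}]
For a subcategory $\cC$, put $\Corth=\{X\mid\cC\perp X\}$ and
$\orthC=\{X\mid X\perp\cC\}$. Then $\cC$ is \emph{$n$-cluster tilting} if it is
functorially finite and $\cC=\Corth=\orthC$.
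\end{definition}

A \emph{path} in $\mla$ is a nonempty chain of nonzero nonisomorphisms between
indecomposable modules. We write $X<Y$ if some path leads from $X$ to $Y$, and
$X\leq Y$ if $X<Y$ or $X\cong Y$. The algebra $\La$ is
\emph{representation-directed} if $X<X$ never holds. Such an algebra is
representation-finite; see \cite[Chapter IX]{ASS}, or \cite{HL} for an arbitrary
field. In this case $\leq$ is therefore a partial order on the \emph{finite} set
of isomorphism classes of indecomposable modules. Moreover, every subcategory has
an additive generator and hence is functorially finite.

\begin{lemma}\label{lem:order}
Suppose that $\om^iM$ is indecomposable for all $0\leq i<n$ and that
$\tn M\neq0$. Then
\begin{itemize}
\item[(i)] $\tn M<M$,
\item[(ii)] $\tn M<Y$ for every indecomposable $Y$ with $M\not\perp Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $X$ and $\om X$ are indecomposable, then $\om X$ maps nontrivially to some
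indecomposable summand of the projective cover of $X$, and this summand maps
nontrivially to $X$. Thus $\om X\leq X$. Together with the almost split sequence
ending in $\om^{n-1}M$, this gives
\[
\tn M<\om^{n-1}M\leq\dots\leq\om M\leq M,
\]
which proves (i). If $\Ext^i(M,Y)\neq0$ with $0<i<n$, then
$\Hom(\om^iM,Y)\neq0$. Hence $\tn M<\om^iM\leq Y$, which proves (ii).
\end{proof}

\section{$n$-cluster tilting subcategories of representation-directed algebras}

\subsection{Preparation}

The following proposition holds for every finite-dimensional algebra $\La$.

\begin{proposition}\label{prop:duality}
Let $M$ be an indecomposable nonprojective module with $M\perp\La$. Then
\begin{itemize}
\item[(i)] $\om^iM$ is indecomposable and nonprojective for $0\leq i<n$, and so
$\tn M$ is indecomposable and noninjective,
\item[(ii)] for every module $X$, we have $M\perp X$ if and only if
$X\perp\tn M$,
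\item[(iii)] $\tno\tn M\cong M$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $0<i<n$, and assume inductively that $X=\om^{i-1}M$ is indecomposable and
nonprojective, with projective cover $P$. We have $\Ext^1(X,\La)=0$ and
$\Ext^1(X,\om X)\neq0$, so $\om X$ is not projective. Since $\Ext^1(X,P)=0$, any
endomorphism $f$ of $\om X$ extends to an endomorphism $g$ of $P$, which induces
an endomorphism $h$ of $X$. By Fitting's lemma, $h$ is invertible or nilpotent.
As $\om X\subseteq\rad P$, in the first case $g$ is surjective, so $g$ and $f$
are invertible. In the second case a power of $g$ maps $P$ into $\rad P$, so $g$
and $f$ are nilpotent. Therefore $\om X$ is indecomposable.

(ii) Let $P_\bullet=(P_n\to\dots\to P_0)$ be the beginning of a minimal
projective resolution of $M$, and let $0<i<n$. By \eqref{eq:nu}, the homology of
$\Hom(X,\nu P_\bullet)$ at $\Hom(X,\nu P_i)$ is $D\Ext^i(M,X)$. For $X=\La$ this
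vanishes, so
\begin{equation}\label{eq:res}
0\to\tn M\to\nu P_n\to\dots\to\nu P_1\to\nu P_0
\end{equation}
is exact. Thus \eqref{eq:res} is the beginning of an injective resolution of
$\tn M$, and the same homology is also $\Ext^{n-i}(X,\tn M)$.

(iii) The maps in $P_\bullet$ are radical, hence so are those in
$\nu P_\bullet$. A radical map between injective modules vanishes on the socle,
so $\nu P_j$ is the injective hull of $\ker(\nu P_j\to\nu P_{j-1})$ for
$0<j\leq n$. Now \eqref{eq:res} gives
\[
\om^{-(n-1)}\tn M\cong\ker(\nu P_1\to\nu P_0)=\tau M,
\]
and we apply $\tau^-$.
\end{proof}

Passing to $\La^{\mathrm{op}}$ by means of $D$, we obtain the dual statement for
an indecomposable noninjective module $N$ with $D\La\perp N$.

\subsection{Proof of Theorem 1}\label{sec:proof}

In the following statement, the equivalence of (a), (b) and (c) is the full form
of Vaso's theorem, and (d) is the one-sided criterion.

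\begin{thmintro}
For a subcategory $\cC$ of $\mla$, where $\La$ is representation-directed, the
following are equivalent.
\begin{itemize}
\item[(a)] $\cC$ satisfies conditions (1)--(4) of the introduction.
\item[(b)] $\La\in\cC$, and for all $M\in\cC_P$ and all $N\in\cC_I$ we have
\[
\tn M\in\cC,\quad \LS(M)=\RS(\tn M),\qquad
\tno N\in\cC,\quad \RS(N)=\LS(\tno N).
\]
\item[(c)] $\cC$ is $n$-cluster tilting.
\item[(d)] $\La\in\cC$, and every $N\in\cC_I$ is isomorphic to $\tn M$ for some
$M\in\cC_P$ such that $\om^iM$ is indecomposable for all $0<i<n$.
\end{itemize}
\end{thmintro}

\begin{proof}
(c) implies (b): By definition $\cC$ contains $\La$ and $D\La$. Let $M\in\cC_P$.
Since $M\perp\cC$, Proposition \ref{prop:duality}(ii) applies, and gives both
$\LS(M)=\RS(\tn M)$ and $\tn M\in\Corth=\cC$. The claims about $N$ are dual.

(b) implies (a): Let $M\in\cC_P$. As $\La\notin\RS(\tn M)=\LS(M)$, we have
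$M\perp\La$. Proposition \ref{prop:duality} gives (3), $\tn M\in\cC_I$ and
$\tno\tn M\cong M$. Dually we get (4) and the other half of (2).

(a) implies (d): Take $M=\tno N$.

(d) implies (c): Functorial finiteness is automatic, so it suffices to show that
$\cC\subseteq\Corth\subseteq\orthC\subseteq\cC$. Each inclusion can be tested on
indecomposable modules.

\smallskip
\emph{Step 1: $\cC\subseteq\Corth$.} Otherwise, let $N$ be maximal among the
indecomposable modules in $\cC\setminus\Corth$. It is not injective, so
$N\cong\tn M$ with $M$ as in (d). If an indecomposable $Y\in\cC$ satisfied
$M\not\perp Y$, then $Y$ would lie in $\cC\setminus\Corth$, and $N<Y$ by
Lemma \ref{lem:order}(ii). This is impossible by maximality, so $M\perp\cC$. In
particular $M\perp\La$, and Proposition \ref{prop:duality}(ii) turns $M\perp\cC$
into $\cC\perp N$, a contradiction.

It follows that Proposition \ref{prop:duality} applies to every $M\in\cC_P$.

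\smallskip
\emph{Step 2: $\Corth\subseteq\orthC$.} Let $X\in\Corth$ and let $N\in\cC$ be
indecomposable. If $N$ is injective, then $X\perp N$. If not, then $N\cong\tn M$
with $M\in\cC_P$, and $M\perp X$ gives $X\perp N$ by
Proposition \ref{prop:duality}(ii).

\smallskip
\emph{Step 3: $\orthC\subseteq\cC$.} Otherwise, let $X$ be minimal among the
indecomposable modules in $\orthC\setminus\cC$. Since $\La\in\cC$, the module $X$
is nonprojective and $X\perp\La$. By Proposition \ref{prop:duality} and Step 2,
$\tn X$ is an indecomposable noninjective module in $\Corth\subseteq\orthC$, and
$\tn X<X$ by Lemma \ref{lem:order}(i). Minimality gives $\tn X\in\cC_I$, so
$\tn X\cong\tn M$ for some $M\in\cC_P$. By Proposition \ref{prop:duality}(iii),
\[
X\cong\tno\tn X\cong\tno\tn M\cong M\in\cC,
\]
a contradiction.
\end{proof}

\begin{example}
We illustrate (d) with a known family, see \cite[Proposition 6.2]{Jas}. Let
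$m=nk+1$ with $k\geq1$, and let $\La$ be the radical square zero algebra of the
quiver $m\to m-1\to\dots\to1$. This algebra is representation-directed. Its
indecomposable modules are the simple modules $S_1,\dots,S_m$ and $m-1$
projective-injective modules of length two. The module $S_1$ is projective, $S_m$
is injective, and $\om S_j\cong S_{j-1}\cong\tau S_j$ for $j\geq2$. Put
\[
\cC=\add(\La\oplus S_{n+1}\oplus S_{2n+1}\oplus\dots\oplus S_{kn+1}).
\]
The elements of $\cC_I$ are the modules $S_{rn+1}\cong\tn S_{(r+1)n+1}$ with
$0\leq r<k$, and the first $n-1$ syzygies of $S_{(r+1)n+1}$ are simple. Hence
$\cC$ is $n$-cluster tilting.
\end{example}

\end{document}
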